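# A short proof of the β-number characterisation of tangent points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villa proved that the tangent points of a lower content $d$-regular set are, up to an $\mathcal H^d$-null set, the points where the Hausdorff content $\beta_p$-numbers satisfy a square Dini condition. We give a short proof that uses only textbook analysis. It needs no Reifenberg parametrisation theorem, travelling salesman theorem, cube decomposition or stopping time. We also show that the range $p<2d/(d-2)$ is exact: the equivalence fails at the endpoint, which the original statement includes.

## 1. Introduction

Let $1\le d<n$ be integers, and let $\mathcal H^d_\infty(S)=\inf\{\sum_i(\operatorname{diam}S_i)^d: S\subset\bigcup_i S_i\}$. Throughout, $E\subset\mathbb R^n$ is a bounded set of positive diameter that is *lower content $d$-regular*:
$$\mathcal H^d_\infty(E\cap B(x,r))\ge c_0r^d\qquad(x\in E,\ 0<r<\operatorname{diam}E).$$
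We do not assume that $E$ is measurable. A *plane* is an affine $d$-plane. The β-numbers of Azzam and Schul [AS] are $\beta_p(x,r)=\inf_L\beta_p(x,r,L)$, where $L$ ranges over planes and
$$\beta_p(x,r,L)^p=\int_0^1 m_L(t)\,t^{p-1}\,dt,\qquad m_L(t)=\frac{\mathcal H^d_\infty(\{y\in E\cap B(x,r):\operatorname{dist}(y,L)>tr\})}{r^d}.$$

Define four subsets of $E$.

* $x\in\mathcal D_p$ if $\int_0^{\operatorname{diam}E}\beta_p(x,r)^2\,\frac{dr}r<\infty$.
* $x\in\mathcal T$ if $\sup_{y\in E\cap B(x,r)}\operatorname{dist}(y,L)=o(r)$ as $r\to0$, for some plane $L$.
* $x\in\mathcal T_H$ if the Hausdorff distance between $E\cap B(x,r)$ and $L\cap B(x,r)$ is $o(r)$, for some plane $L$.
* $x\in\mathcal T_{ap}$ if there is a $d$-dimensional subspace $V$ such that $\mathcal H^d(E\cap B(x,r)\setminus X(x,V,s))=o(r^d)$ for every $0<s<1$. Here $X(x,V,s)=\{y:\operatorname{dist}(y-x,V)<s|y-x|\}$.

Put $p_d=\infty$ for $d\le2$ and $p_d=2d/(d-2)$ for $d\ge3$.

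**Theorem 1.**

1. $\mathcal T_H\subset\mathcal T=\mathcal T_{ap}$.
2. For $1\le p<\infty$, the set $\mathcal D_p$ is covered by countably many Lipschitz images of $\mathbb R^d$, and $\mathcal H^d(\mathcal D_p\setminus\mathcal T_H)=0$.
3. For $1\le p<p_d$, we have $\mathcal H^d(\mathcal T\setminus\mathcal D_p)=0$.

Thus, for $1\le p<p_d$, the four sets are $d$-rectifiable and agree up to $\mathcal H^d$-null sets. If one of them contains almost all of a set $E_0\subset E$, then all four do, and $E_0$ is $d$-rectifiable. This is the equivalence of conditions T1–T4 in Villa's theorem [Vi, Theorem 1.4], without the assumption $0<\mathcal H^d(E_0)<\infty$.

For $d\ge3$, the statement in the arXiv version of [Vi] also allows $p=p_d$, although its Proposition 5.1 assumes $p<p_d$. At $p=p_d$, Theorem 1 gives every assertion of that statement except that tangents imply the Dini condition. That implication is false.

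**Theorem 2.** Let $3\le d<n$ and $p=2d/(d-2)$. There is a compact lower content $d$-regular set $E\subset\mathbb R^n$, containing a unit $d$-cube $E_0$, such that $\mathcal H^d$-almost every point of $E_0$ lies in $\mathcal T\setminus\mathcal D_p$.

### Previous proofs

Bishop and Jones [BJ] proved the prototype, for Jordan curves and $\beta_\infty$. Fang [Fa] showed that $\beta_\infty$ cannot be used in high dimensions.

Villa [Vi] obtains tangents from the Dini condition through the bi-Lipschitz parametrisation theorem of David and Toro [DT]. For the converse he uses the travelling salesman theorem of [AS], Christ–David cubes and a Whitney decomposition. He also sketches a shorter route to the first implication, suggested by Azzam. It covers only $p\ge2$ and rests on the Azzam–Tolsa theorem [AT].

Hyde and Villa [HV] extended the characterisation to arbitrary sets, with modified β-numbers. Their proof uses stopping-time regions and again [DT]. I know of no earlier proof that avoids these large theorems.

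### What is new

Apart from Theorem 2, which I have not found in the literature, the contribution is the proof.

**From β-numbers to tangents (§3).** We construct no surface. We push the Dini points themselves into a plane by composing averaged projections from fine scales to coarse ones. One inner product computation shows that each step changes distances by a factor $1+O(\beta^2)$.

Averaged projections are standard in Reifenberg-type arguments. Their quadratic distortion is known for their restrictions to Lipschitz graphs; see [To], [DT] and [Mi, Lemma 3.4]. The fine-to-coarse order, and the splitting at the scale of $|x-y|$, appear in Naber's notes [Na], where one projects onto approximating submanifolds. Our observation is that the estimate propagates along a single pair of points, so the graphs and submanifolds can be dropped.

**From tangents to β-numbers (§4).** One covering argument bounds $\beta_p$ by the affine approximation errors of two Lipschitz functions on $\mathbb R^d$. Dorronsoro's estimate [Do] controls these errors. We prove that estimate too, by running the well-known Fourier proof for $p=2$ (see [Az]) in a Sobolev norm.

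We use Lipschitz extension, Rademacher's theorem, the Lebesgue density theorem, Tychonoff's theorem, the $5r$-covering lemma, Plancherel's theorem and the Sobolev embedding
$$H^s(\mathbb R^d)\subset L^p(\mathbb R^d),\qquad 2\le p<\infty,\quad s=d/2-d/p.$$
Implicit constants depend only on $n$, $c_0$ and the exponents, unless stated otherwise.

## 2. Elementary facts

The two lemmas of this section are standard (compare [AS, §2]), and we include their proofs.

For a plane $L$, let $\pi_L$ be the orthogonal projection onto $L$, let $P_L$ be its linear part, and let $Q_L=I-P_L$. Put
$$\Delta_{x,r}(L,L')=\frac{|\pi_L(x)-\pi_{L'}(x)|}{r}+\|P_L-P_{L'}\|.$$
This is a metric on planes, and $|\pi_L-\pi_{L'}|\le r\Delta_{x,r}(L,L')$ on $B(x,r)$. Also $\Delta_{x,r}\approx\Delta_{z,s}$ when $s\approx r$ and $|x-z|\lesssim r$.

**Lemma 3.** Suppose that $G\subset B(x,r)$, that $\mathcal H^d_\infty(G)\ge cr^d$ with $c>0$, and that every point of $G$ is within $br$ of both $L$ and $L'$. Then $\Delta_{x,r}(L,L')\le C(n,c)\,b$.

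*Proof.* We may take $r=1$, and we let constants depend on $c$. The $\eta$-neighbourhood of an affine subspace of dimension less than $d$ meets $B(x,1)$ in a set of content $O(\eta)$. So for some $\eta=\eta(n,c)>0$ we can choose $y_0,\dots,y_d\in G$, each at distance at least $\eta$ from the affine span of its predecessors.

Let $M$ be the plane through these points. Every unit vector parallel to $M$ is a combination of the $y_i-y_0$ with bounded coefficients. Since $|Q_L(y_i-y_0)|\le2b$, we get $\|Q_LP_M\|\lesssim b$. In the Hilbert–Schmidt norm,
$$\|P_L-P_M\|_{HS}^2=2d-2\operatorname{tr}(P_LP_M)=2\|Q_LP_M\|_{HS}^2\lesssim b^2.$$
The same holds for $L'$, so $\|P_L-P_{L'}\|\lesssim b$. Finally, $|\pi_L(y_0)-\pi_{L'}(y_0)|\le2b$. ∎

**Lemma 4.** Let $x\in E$ and $0<r<\operatorname{diam}E$.

(a) If $B(z,s)\subset B(x,r)$, then $\beta_1(z,s,L)\le(r/s)^{d+1}\beta_1(x,r,L)$.

(b) If $1\le p\le q<\infty$, then $\beta_p(x,r,L)\lesssim\beta_q(x,r,L)$.

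(c) If $y\in E\cap B(x,r/2)$ and $0<\lambda\le\min(r,\operatorname{dist}(y,L))$, then $\beta_p(x,r,L)^p\gtrsim(\lambda/r)^{d+p}$.

(d) If $0<b\le c_0/2$ and $\beta_1(x,r,L)+\beta_1(x,r,L')\le b$, then $\Delta_{x,r}(L,L')\lesssim b$.

*Proof.* (a) Substitute $\tau=tr$ in the definition.

(b) Since $m_L\le2^d$, splitting the integral at $\tau>0$ gives $\beta_p^p\le2^d\tau^p+\tau^{p-q}\beta_q^q$. Let $\tau\downarrow\beta_q$.

(c) The ball $B(y,\lambda/2)$ lies in $B(x,r)$, and its points are more than $\lambda/2$ from $L$. So $m_L(t)\ge c_0(\lambda/2r)^d$ for $t\le\lambda/2r$.

(d) Take $t=2b/c_0\le 1$. Since $m_L$ and $m_{L'}$ are nonincreasing, $m_L(t)+m_{L'}(t)\le b/t=c_0/2$. Hence the points of $E\cap B(x,r)$ within $tr$ of both planes form a set of content at least $c_0r^d/2$. Apply Lemma 3. ∎

**Proof of Theorem 1(1).** Clearly $\mathcal T_H\subset\mathcal T$. If $x\in\mathcal T$, its plane contains $x$, so it has the form $x+V$. Taking $r=2|y-x|$ in the definition gives
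$$\operatorname{dist}(y-x,V)=o(|y-x|)\qquad\text{as }y\to x,\ y\in E.\tag{1}$$
So $E\cap B(x,r)\setminus X(x,V,s)=\{x\}$ for small $r$, and $x\in\mathcal T_{ap}$.

Conversely, let $x\in\mathcal T_{ap}$ and $0<s<1$. Suppose that some $y\in E\cap B(x,r)$ has $\operatorname{dist}(y-x,V)\ge3sr$. Then $B(y,sr)\subset B(x,2r)\setminus X(x,V,s)$, while $\mathcal H^d(E\cap B(y,sr))\gtrsim(sr)^d$. This is impossible for small $r$. As $s$ is arbitrary, $x\in\mathcal T$. ∎

## 3. The Dini condition gives tangents

Let $r_k=2^{-k}$, where we use only those $k$ with $16r_k<\operatorname{diam}E$. For $x\in E$, choose planes $L_{x,k}$ with
$$\beta_1(x,r_k,L_{x,k})\le\beta_1(x,r_k)+2^{-k}.$$
Write $\pi_{x,k}$ and $Q_{x,k}$ for the associated projections, and set
$$b_k(x)=\beta_1(x,8r_k)+2^{-k}.$$

By Lemma 4(a,b), every $x\in\mathcal D_p$ satisfies $\sum_kb_k(x)^2<\infty$, and hence $\beta_1(x,r)\to0$ as $r\to0$. So for any $\varepsilon>0$, the set $\mathcal D_p$ is a countable union of nonempty sets $K$, each satisfying, for some $\ell$,
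$$\operatorname{diam}K<r_\ell/2,\qquad\sum_{k\ge\ell}b_k(x)^2\le\varepsilon^2\quad(x\in K).\tag{2}$$

**Proposition 5.** If $\varepsilon=\varepsilon(n,c_0)$ is small enough and $K\subset E$ satisfies (2), there is a map $\varphi$ from $K$ into a plane such that
$$\tfrac12|x-y|\le|\varphi(x)-\varphi(y)|\le2|x-y|\qquad(x,y\in K).$$

*Proof.* Throughout, $k\ge\ell$, and implicit constants do not depend on $\varepsilon$.

**Step 1: neighbouring planes are close.** For $x\in K$,
$$\Delta_{x,r_k}(L_{z,j},L_{z',j'})\lesssim b_k(x)\qquad\big(z,z'\in K\cap B(x,4r_k),\ \ j,j'\in\{k,k+1\}\big).\tag{3}$$
Indeed, choose $L$ with $\beta_1(x,8r_k,L)\le b_k(x)$. Lemma 4(a) gives $\beta_1(z,r_j,L)\lesssim b_k(x)$, and hence also $\beta_1(z,r_j,L_{z,j})\lesssim b_k(x)$. By Lemma 4(d), $\Delta_{x,r_k}(L_{z,j},L)\lesssim b_k(x)$. The triangle inequality gives (3).

**Step 2: averaged projections.** Let $Z_k$ be a maximal subset of $K$ with mutual distances at least $r_k$. On the open $r_k$-neighbourhood of $K$, define
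$$\sigma_k(u)=\sum_{z\in Z_k}\theta_z(u)\,\pi_{z,k}(u),\qquad \theta_z(u)=\frac{(3r_k-|u-z|)_+}{\sum_{z'\in Z_k}(3r_k-|u-z'|)_+}.$$
The denominator is at least $r_k$. Since $Z_\ell$ is a single point, $\sigma_\ell$ takes values in a single plane.

Let $x\in K$. On $B(x,r_k)$, only the boundedly many $z\in Z_k\cap B(x,4r_k)$ contribute, and each $\theta_z$ is $O(1/r_k)$-Lipschitz. By (3), the map
$$\sigma_k-\pi_{x,k}=\sum_z\theta_z\,(\pi_{z,k}-\pi_{x,k})$$
has size $O(b_k(x)r_k)$ and Lipschitz constant $O(b_k(x))$ on that ball. Therefore, for $u,v\in B(x,r_k)$,
$$\operatorname{dist}(\sigma_k(u),L_{x,k})\lesssim b_k(x)r_k,\qquad |Q_{x,k}(\sigma_k(u)-\sigma_k(v))|\lesssim b_k(x)|u-v|.\tag{4}$$

**Step 3: the orbit of one point.** Fix $N>\ell$. For $x\in K$, define
$$x_N=\pi_{x,N}(x),\qquad x_k=\sigma_k(x_{k+1})\quad(k=N-1,\dots,\ell).$$
Put $\gamma_k=b_k(x)+b_{k+1}(x)$. We show by downward induction that these points are well defined and that
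$$|x_k-x|\le r_k/20.\tag{5}$$

Lemma 4(a,c) gives $|x_N-x|\lesssim\varepsilon^{1/(d+1)}r_N$, which is (5) for $k=N$. Suppose that (5) holds for all indices greater than $k$. Then $x_{k+1}\in B(x,r_k)$, so $x_k$ is defined. Also $\operatorname{dist}(x_{k+1},L_{x,k+1})\lesssim b_{k+1}(x)r_k$, by (4) if $k+1<N$ and trivially if $k+1=N$. Now (3) gives
$$|x_{k+1}-\pi_{z,k}(x_{k+1})|\lesssim\gamma_kr_k\qquad(z\in Z_k\cap B(x,4r_k)).\tag{6}$$
Averaging over $z$ gives $|x_k-x_{k+1}|\lesssim\varepsilon r_k$. The constant comes only from (3) and (4), so it does not grow during the induction. Summing over scales gives $|x_k-x|\lesssim\varepsilon^{1/(d+1)}r_k$, which proves (5).

**Step 4: the orbits of two points.** Let $x\ne y$ be points of $K$. Choose $m\ge\ell$ with $r_m/4\le|x-y|<r_m/2$, and assume $N>m$. Put $w_k=x_k-y_k$. By (5),
$$0.6|x-y|\le|w_m|\le1.4|x-y|,\qquad |w_{m+1}|\le1.2|x-y|\le2|w_m|,\tag{7}$$
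and $x_{k+1},y_{k+1}\in B(x,r_k)$ for all $k\le m$. We claim that
$$|w_k|^2=(1+O(\gamma_k^2))\,|w_{k+1}|^2\qquad(\ell\le k<m).\tag{8}$$

We use downward induction. From the preceding step we need only the inequality $|w_{k+2}|\le2|w_{k+1}|$. It holds for $k=m-1$ by (7), and afterwards by (8), since $\varepsilon$ is small.

Write $u=x_{k+1}$, $v=y_{k+1}$ and $w=u-v$. By (4) at scale $k+1$,
$$|Q_{x,k+1}w|\lesssim b_{k+1}(x)|w_{k+2}|\lesssim b_{k+1}(x)|w|.$$
Hence, by (3),
$$|Q_{z,k}w|\lesssim\gamma_k|w|\qquad(z\in Z_k\cap B(x,4r_k)).\tag{9}$$
Now $w-w_k=(u-\sigma_k(u))-(v-\sigma_k(v))=\sum_ze_z$, summed over these $z$, where
$$e_z=(\theta_z(u)-\theta_z(v))\,(u-\pi_{z,k}(u))+\theta_z(v)\,Q_{z,k}w.$$
By (6) and (9), $|e_z|\lesssim\gamma_k|w|$. Moreover, $e_z$ is orthogonal to $L_{z,k}$, so (9) gains a second factor $\gamma_k$:
$$|\langle e_z,w\rangle|=|\langle e_z,Q_{z,k}w\rangle|\lesssim\gamma_k^2|w|^2.$$
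Expanding $|w_k|^2=|w-\sum_ze_z|^2$ proves (8).

Since $\sum_k\gamma_k^2\le4\varepsilon^2$, multiplying the estimates (8) gives $|w_\ell|=(1+O(\varepsilon^2))|w_m|$. By (7), the map $\varphi_N:x\mapsto x_\ell$ therefore satisfies the required inequalities for the pair $x,y$ whenever $N>m$.

All the maps $\varphi_N$ take values in one compact subset of one plane. By Tychonoff's theorem, the sequence $(\varphi_N)$ has a cluster point $\varphi$ for pointwise convergence. This map satisfies the inequalities for every pair. ∎

**Proof of Theorem 1(2).** By Proposition 5, each piece $K$ of $\mathcal D_p$ equals $g(S)$ for some $S\subset\mathbb R^d$ and some $2$-bi-Lipschitz map $g$ on $S$. Extend $g$ to a Lipschitz map on $\mathbb R^d$. This proves the covering assertion.

Lipschitz maps preserve $\mathcal H^d$-null sets. So it suffices to show that $x=g(a)\in\mathcal T_H$ whenever $a\in S$ is a density point of $\overline S$ at which $g$ is differentiable.

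By density, $\operatorname{dist}(a+v,S)=o(|v|)$. Hence $|g(a+v)-g(a)|\ge|v|/2-o(|v|)$, so $Dg(a)$ is injective and $L=x+Dg(a)\mathbb R^d$ is a plane. Density and differentiability also give
$$\sup_{q\in L\cap B(x,r)}\operatorname{dist}(q,E)=o(r).\tag{10}$$

Since $\beta_1(x,4r)\to0$, Lemma 4(c) provides planes $L_r$ such that $E\cap B(x,2r)$ lies within $o(r)$ of $L_r$. By (10), so does $L\cap B(x,r)$. Lemma 3 with $G=L\cap B(x,r)$ gives $\Delta_{x,r}(L,L_r)\to0$. Thus every $y\in E\cap B(x,r)$ is within $o(r)$ of the point $\pi_L(y)\in L\cap B(x,r)$, uniformly in $y$.

For the other half of the Hausdorff distance, fix $0<\eta<1$. If $r$ is small and $q\in L\cap B(x,r)$, then (10) gives a point of $E$ within $\eta r$ of $x+(1-\eta)(q-x)$. That point lies in $B(x,r)$ and is within $2\eta r$ of $q$. Hence $x\in\mathcal T_H$. ∎

## 4. Tangents give the Dini condition

By Lemma 4(b) we may assume $2\le p<p_d$. For finite $p\ge 2$, the condition $p<p_d$ says exactly that
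$$s:=d/2-d/p<1.$$
For a function $F$ on $\mathbb R^d$, possibly vector-valued, and a ball $B\subset\mathbb R^d$, put
$$\|F\|_B=\Big(\frac1{|B|}\int_B|F|^p\Big)^{1/p},\qquad\Omega_F(a,r)=\frac1r\,\inf_{A\text{ affine}}\|F-A\|_{B(a,r)}.$$

**Lemma 6** (Dorronsoro). If $F$ is Lipschitz, then $\int_0^1\Omega_F(a,r)^2\,\frac{dr}r<\infty$ for almost every $a\in\mathbb R^d$.

*Proof.* The assertion is local and can be checked coordinatewise, so assume that $F$ is real-valued with compact support. Normalise the Fourier transform so that $F(a)=\int\hat F(\xi)e^{ia\cdot\xi}\,d\xi$ in the $L^2$ sense. Fix $\psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball, and set
$$R_{a,r}(u)=\psi(u)\Big(F(a+ru)-\int_{|\xi|\le1/r}\hat F(\xi)e^{ia\cdot\xi}(1+ir\xi\cdot u)\,d\xi\Big).$$
The integral is a real affine function of $u$. So the Sobolev embedding gives $r\,\Omega_F(a,r)\lesssim\|R_{a,r}\|_{H^s}$.

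The Fourier transform of $R_{a,r}(u)$ in the variable $a$ is $\hat F(\xi)\kappa_{r\xi}(u)$, where
$$\kappa_\eta(u)=\psi(u)\big(e^{i\eta\cdot u}-\mathbf 1_{|\eta|\le1}(1+i\eta\cdot u)\big).$$
For $|\eta|\le1$, Taylor's formula gives $\|\kappa_\eta\|_{H^s}\le\|\kappa_\eta\|_{H^1}\lesssim|\eta|^2$. For $|\eta|>1$ we have $\hat\kappa_\eta=\hat\psi(\cdot-\eta)$, so $\|\kappa_\eta\|_{H^s}\lesssim|\eta|^s$. By Plancherel's theorem and the substitution $t=r|\xi|$,
$$\begin{aligned}\int_0^\infty\!\!\int\Omega_F(a,r)^2\,da\,\frac{dr}r&\lesssim\int|\hat F(\xi)|^2\int_0^\infty\|\kappa_{r\xi}\|_{H^s}^2\,\frac{dr}{r^3}\,d\xi\\&\lesssim\Big(\int_0^1t\,dt+\int_1^\infty t^{2s-3}\,dt\Big)\int|\xi|^2|\hat F(\xi)|^2\,d\xi.\end{aligned}$$
This is finite because $s<1$ and $\nabla F\in L^2$. ∎

**Proof of Theorem 1(3).**

**Step 1: two Lipschitz functions.** In (1), approximate $V$ by a member of a countable dense family of subspaces. This shows that $\mathcal T$ is a countable union of nonempty sets $K$ with the following property. For some $\rho>0$ and some orthogonal coordinates $y=(y',y'')\in\mathbb R^d\times\mathbb R^{n-d}$, we have $\operatorname{diam}K<\rho$ and
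$$|y''-z''|\le|y'-z'|\qquad(z\in K,\ y\in E\cap B(z,2\rho)).$$
In particular, $K$ is the graph of a $1$-Lipschitz function on its projection $K'\subset\mathbb R^d$. Extend this function to a $\sqrt n$-Lipschitz function $f$ on $\mathbb R^d$, and let $\delta=\operatorname{dist}(\cdot,K')$.

If $y\in E$ and $\operatorname{dist}(y,K)<\rho$, then for every $z\in K$,
$$|y''-f(y')|\le|y''-z''|+|f(z')-f(y')|\lesssim|y'-z'|.$$
Taking the infimum over $z$ gives
$$|y''-f(y')|\lesssim\delta(y').\tag{11}$$

For $\mathcal H^d$-almost every $x\in K$, the point $a=x'$ is a density point of $\overline{K'}=\{\delta=0\}$ and satisfies the conclusion of Lemma 6 for both $f$ and $\delta$. Fix such an $x$. Since $\beta_p\lesssim1$ at all scales, it suffices to prove that, for small $r$,
$$\beta_p(x,r)\lesssim\Omega_f(a,2r)+\Omega_\delta(a,2r).\tag{12}$$

**Step 2: a plane and a majorant.** Let $r<\rho$ and $B=B(a,2r)\subset\mathbb R^d$. By equivalence of norms in finite dimensions, every affine map $A$ satisfies
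$$\sup_B|A|+r\operatorname{Lip}A\lesssim\|A\|_B.\tag{13}$$

For small $r$, the set $\{\delta>0\}$ occupies an arbitrarily small fraction of $B$. Then (13) shows that every real affine function $A$ satisfies
$$\int_B|A|^p\le2\int_{B\cap\{\delta=0\}}|A|^p\le2\int_B|\delta-A|^p.$$
Thus $\|\delta\|_B\le3\|\delta-A\|_B$, and so $\|\delta\|_B\lesssim r\,\Omega_\delta(a,2r)$.

From now on, let $A$ be an affine map minimising $\|f-A\|_B$, and let $L$ be its graph. We have $\|A-f(a)\|_B\le2\|f-f(a)\|_B\lesssim r$. By (13), $\operatorname{Lip}A\lesssim1$ and $\sup_B|f-A|\lesssim r$. Put $h=|f-A|+\delta$, so that
$$\|h\|_B\lesssim r\big(\Omega_f(a,2r)+\Omega_\delta(a,2r)\big).\tag{14}$$
For some constant $1\le\Lambda\lesssim1$, the function $h$ is $\Lambda$-Lipschitz, $h\le\Lambda r$ on $B$, and, by (11),
$$\operatorname{dist}(y,L)\le|y''-A(y')|\le\Lambda h(y')\qquad(y\in E\cap B(x,r)).\tag{15}$$

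**Step 3: from content to Lebesgue measure.** For $t>0$, let $S_t=\{y\in E\cap B(x,r):\operatorname{dist}(y,L)>tr\}$. To each $y\in S_t$ attach the ball $B_y=B(y',h(y')/2\Lambda)\subset B$. On this ball, $h\ge h(y')/2>tr/2\Lambda$.

By the $5r$-covering lemma, there are disjoint balls $B_{y_i}$ such that the balls $5B_{y_i}$ cover the projection of $S_t$. On $5B_{y_i}$ we have $h\le4h(y_i')$. By (15) and $\operatorname{Lip}A\lesssim1$, the part of $S_t$ above $5B_{y_i}$ has diameter $\lesssim h(y_i')$. Hence
$$\mathcal H^d_\infty(S_t)\lesssim\sum_i|B_{y_i}|\le|\{u\in B:h(u)>tr/2\Lambda\}|.$$
Multiplying by $r^{-d}t^{p-1}$ and integrating in $t$ gives $\beta_p(x,r,L)\lesssim\|h\|_B/r$. Together with (14), this proves (12) and completes the proof of Theorem 1. ∎

## 5. Failure at the endpoint

**Proof of Theorem 2.** Choose positive integers $m_k$, $k\ge1$, with $2^{dm_k}\approx k\log^2(k+1)$. Then
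$$\sum_k2^{-dm_k}<\infty,\qquad\sum_km_k2^{-dm_k}=\infty.\tag{16}$$
Let $\rho_0=1$, $\rho_k=2^{-m_k}\rho_{k-1}$ and $G_k=\rho_{k-1}\mathbb Z^d\cap[0,1)^d$. In $\mathbb R^d\times\mathbb R\subset\mathbb R^n$, put
$$E_0=[0,1]^d\times\{0\},\qquad E_k=(G_k+[0,\rho_k]^d)\times\{\rho_k\},\qquad E=\bigcup_{k\ge0}E_k.$$
The set $E$ is compact, because the compact sets $E_k$ accumulate only on $E_0$.

It is also lower content regular. For a ball centred on $E_0$, use $E_0$. For a ball of radius $r\le2\rho_k$ centred on $E_k$, use the small cube containing its centre. If $r>2\rho_k$, that ball contains a ball of radius $r/2$ centred on $E_0$.

Let $x=(a,0)$, where $a$ is uniformly distributed in $[0,1)^d$.

**Almost surely $x\in\mathcal T$.** For each $M$, the $M\rho_k$-neighbourhood of $G_k$ has measure $\lesssim M^d2^{-dm_k}$. By (16) and the Borel–Cantelli lemma, almost surely $\operatorname{dist}(a,G_k)/\rho_k\to\infty$. Hence $\rho_k=o(\operatorname{dist}(x,E_k))$. The set $E_k$ lies at height $\rho_k$, and $B(x,r)$ meets it only if $\rho_k<r$. So $\mathbb R^d\times\{0\}$ is a tangent plane at $x$.

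**Almost surely $x\notin\mathcal D_p$.** Let $q_k\in G_k$ be the point with $a\in q_k+[0,\rho_{k-1})^d$. Let $t_k$ be the smallest of the numbers $t=2^j\rho_k$, $0\le j\le m_k$, for which $a\in q_k+[0,t)^d$. Put $Y_k=(\rho_k/t_k)^d\in(0,1]$.

The variables $Y_k$ are independent, because they depend on disjoint blocks of binary digits of the coordinates of $a$. For $0\le j\le m_k$ we have $\mathbb P(t_k=2^j\rho_k)\ge\frac12\,2^{d(j-m_k)}$. Therefore $\mathbb EY_k\ge\frac12m_k2^{-dm_k}$. Since $e^{-y}\le1-y/2$ on $[0,1]$, (16) gives
$$\mathbb E\,e^{-\sum_kY_k}\le\prod_k\big(1-\tfrac12\mathbb EY_k\big)=0.$$
So $\sum_kY_k=\infty$ almost surely.

Let $k$ be large and $r\in I_k:=[4d\,t_k,8d\,t_k)$. All vertices of the $(d+1)$-cube $(q_k+[0,\rho_k]^d)\times[0,\rho_k]$ lie in $E\cap B(x,r/2)$. Given a plane $L$, choose a unit vector in $\mathbb R^{d+1}$ orthogonal to $L$. The cube has width at least $\rho_k$ in this direction, so some vertex is at least $\rho_k/2$ from $L$. Lemma 4(c) and the identity $2+2d/p=d$ now give
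$$\beta_p(x,r)^2\gtrsim(\rho_k/r)^{2+2d/p}\approx Y_k\qquad(r\in I_k).$$
Finally, $\rho_k\le t_k\le\rho_{k-1}$ implies $t_j\le t_k/2$ for $j\ge k+2$. So each $r$ lies in at most two of the intervals $I_k$. Hence, for a large $k_0$, almost surely
$$\int_0^{\operatorname{diam}E}\beta_p(x,r)^2\,\frac{dr}r\gtrsim\sum_{k\ge k_0}Y_k=\infty.\qquad∎$$
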